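\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ff}{\mathbf f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Thresholds for a protection zone model with free boundary]
{A reaction-diffusion model with strong Allee effect, protection zone and free boundary: selection of ground states and sharpness of the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Lei described a free boundary model with a connected protection zone by two thresholds $\sigma_*\le\sigma^*$ for the size of the initial datum. For smooth reactions and every length of the zone, we determine which states are reached between these thresholds, and which of them are reached from a whole interval of data. This gives a necessary and sufficient condition for $\sigma_*=\sigma^*$. Certain semistable states are reached only when the Stefan coefficient is at least an explicit constant. At one critical length the population may die out while its range becomes unbounded. The logistic--cubic model is worked out in full.
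\end{abstract}
\maketitle

\section{Introduction}

A population with a strong Allee effect declines when its density is low. One remedy is to reserve a zone in which even a small population can grow. Du, Peng and Sun \cite{DPS} modelled this by a monostable reaction inside the zone and a bistable one outside. Sun and Lei \cite{SL} added a moving range boundary of the kind introduced in \cite{DuLin}, and studied
\begin{equation}\label{p}\tag{$P$}
\left\{\begin{array}{ll}
u_t=u_{xx}+\ff(x,u), & t>0,\ 0<x<h(t),\\
u_x(t,0)=u(t,h(t))=0, & t>0,\\
h'(t)=-\mu u_x(t,h(t)), & t>0,\\
h(0)=h_0>L,\quad u(0,x)=\sigma\phi(x), & 0\le x\le h_0 .
\end{array}\right.
\end{equation}
Here $\ff(x,u)=f(u)$ for $x<L$, $\ff(x,u)=g(u)$ for $x>L$, and $u,u_x$ are continuous across $x=L$. The numbers $L,\mu,\sigma$ are positive, and $\phi\in C^2([0,h_0])$ is positive in $(0,h_0)$ with $\phi'(0)=\phi(h_0)=0$. We keep the setting of \cite{SL}:

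\smallskip\noindent
{\bf (H)} $f,g\in C^1([0,\infty))$ are globally Lipschitz, vanish at $0$ and $1$, and are negative on $(1,\infty)$. Moreover $f'(0)>0$ and $f'(1),g'(0),g'(1)<0$. We have $f>\max\{g,0\}$ on $(0,1)$, $g<0$ on $(0,\theta)$, $g>0$ on $(\theta,1)$, and $\int_0^1g>0$.

\smallskip\noindent
For exceptional values of $L$ we also use

\smallskip\noindent
{\bf (S)} $f,g\in C^\infty([0,1])$.

\smallskip
Write $F(u)=\int_0^uf$, $G(u)=\int_0^ug$, $\lambda=\sqrt{-g'(0)}$, and let $\theta^*$ be the zero of $G$ in $(\theta,1)$. We extend $u$ by zero for $x>h(t)$ and put $h_\infty=\lim_{t\to\infty}h(t)$. A \emph{ground state} is a positive solution of $U''+\ff(x,U)=0$ with $U'(0)=U(\infty)=0$. Four kinds of behavior will occur:
\begin{itemize}
\item {\bf vanishing}: $h_\infty<\infty$ and $u\to0$ uniformly;
\item {\bf virtual vanishing} (a term from \cite{GLZ}): $h_\infty=\infty$ and $u\to0$ uniformly;
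\item {\bf transition}: $h_\infty=\infty$ and $u$ tends uniformly to a ground state;
\item {\bf spreading}: $h_\infty=\infty$ and $u\to1$ locally uniformly.
\end{itemize}
Let $\Sigma_0$ and $\Sigma_1$ be the sets of $\sigma$ that give vanishing and spreading. Put $\sigma_*=\sup(\Sigma_0\cup\{0\})$, $\sigma^*=\inf\Sigma_1$, and
\[
L_*=\frac1{\sqrt{f'(0)}}\arctan\frac{\lambda}{\sqrt{f'(0)}},\qquad
L^*=\sup\{L:\text{a ground state exists}\}.
\]

The main theorem of \cite{SL} covers all but two borderline lengths. It asserts that $\sigma_*\le\sigma^*<\infty$ and that every $\sigma\notin\Sigma_0\cup\Sigma_1$ gives transition. It does not decide whether the threshold is \emph{sharp}, that is, whether $\sigma_*=\sigma^*$, nor which ground states are reached. Without a zone, sharpness is due to Zlato\v s \cite{Zla} and Du and Matano \cite{DM} for the Cauchy problem, and to Du and Lou \cite{DuLou} for the free boundary problem. For the Cauchy problem with a zone, sharpness and the behavior at $L_*$ and $L^*$ are raised as open questions in \cite[Remark 1.2]{DPS}. Similar trichotomies were later found for a Robin condition \cite{Sun} and for a hostile zone \cite{LL}. To our knowledge these questions have remained open for \eqref{p}, and we answer them here.

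The answer is expressed through a time map. For $a\in(0,\theta^*)$, define $b(a)\in(0,a)$ and $T(a)$ by
\[
(F-G)(b(a))=F(a),\qquad T(a)=\int_{b(a)}^a\frac{dv}{\sqrt{2(F(a)-F(v))}} .
\]
The map $T$ extends continuously by $T(0)=L_*$ and $T(\theta^*)=0$. Let $W_a$ solve $W''+\ff(x,W)=0$, $W(0)=a$, $W'(0)=0$, and set
\[
\cA=\{a\in[0,\theta^*):T(a)=L\}.
\]
The ground states are the $W_a$ with $a\in\cA\setminus\{0\}$, so $L^*=\max T$. For $a\in\cA$ let
\[
I(a)=\{\sigma>0:\ h_\infty=\infty\text{ and }u\to W_a\text{ uniformly}\}.
\]
We call $a$ \emph{stable from below} if $a>0$ and $T<L$ on some $(a-\varepsilon,a)$, and \emph{stable from above} if $T>L$ on some $(a,a+\varepsilon)$. Finally, let
\[
\mu_c(a)=\left\{\begin{array}{ll}
\dfrac{\sqrt{\omega(a)T''(a)}}{\lambda\int_0^\infty(\partial_aW_a)^2dx} & \text{if }T'(a)=0<T''(a),\\[3mm]
+\infty & \text{if }a=0\text{ and }T'(0)>0,\\
0 & \text{otherwise},
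\end{array}\right.
\]
where $\omega(a)=f(a)b'(a)/\sqrt{-2G(b(a))}$ and $\omega(0)=f'(0)/\lambda$.

\begin{thm}\label{main}
Assume {\bf (H)} and {\bf (S)}, and let $L,\mu,h_0,\phi$ be arbitrary. The set $\Sigma_0$, the sets $I(a)$ in increasing order of $a\in\cA$, and the set $\Sigma_1$ are consecutive, possibly empty, intervals with union $(0,\infty)$. Let $a\in\cA$.
\begin{itemize}
\item[(I)] If $\mu<\mu_c(a)$, then $I(a)$ is empty.
\item[(II)] If $\mu\ge\mu_c(a)$, then $I(a)$ is
\begin{itemize}
\item[(i)] a single point, if $a$ is stable from neither side;
\item[(ii)] an interval $(\sigma',\sigma'']$, if $a$ is stable from below only;
\item[(iii)] an interval $[\sigma',\sigma'')$, if $a$ is stable from above only;
\item[(iv)] an interval $(\sigma',\sigma'')$, if $a$ is stable from both sides.
\end{itemize}
In the last three cases $\sigma'<\sigma''<\infty$.
\end{itemize}
Hypothesis {\bf (S)} is not needed if $L\ne L_*$ is a regular value of $T$, which by Sard's theorem holds for almost every $L$.
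\end{thm}

In particular, virtual vanishing occurs for some $\sigma$ if and only if $L=L_*$ and $\mu\ge\mu_c(0)$. This corrects \cite[Theorem 1.1(I)(ii)]{SL} at the endpoint $L=L_*$. Sharpness turns out to be independent of $\phi$ and $h_0$.

\begin{thm}\label{sharp}
Assume {\bf (H)} and {\bf (S)}. Then $\sigma_*=\sigma^*$ if and only if either $\cA=\emptyset$, or, with $\bar a=\max\cA$,
\begin{equation}\label{crit}
T\ge L\text{ on }[0,\bar a]\quad\text{and}\quad\mu<\mu_c(a)\text{ for all }a\in\cA\setminus\{\bar a\}.
\end{equation}
The threshold is sharp for every $L>0$ if and only if $T$ is strictly decreasing on $[0,\theta^*]$.
\end{thm}

Both alternatives appear in the most familiar example.

\begin{thm}\label{cubic}
Assume {\bf (H)}, with $f=\rho u(1-u)$ and $g=u(1-u)(u-\theta)$ on $[0,1]$, so that $0<\theta<\frac12$ and $\rho\ge1-\theta$.
\begin{itemize}
\item[(I)] If $\rho(1-2\theta)\ge2\theta^2$, then $L^*=L_*$ and $\sigma_*=\sigma^*$ for all $L$. When $L=L_*$ there is no ground state, and $\sigma=\sigma^*$ gives virtual vanishing.
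\item[(II)] If $\rho(1-2\theta)<2\theta^2$, then $L^*>L_*$, and $\sigma_*<\sigma^*$ exactly when $L_*<L\le L^*$. For $L_*<L<L^*$ there are exactly two ground states. The smaller is the limit for $\sigma_*<\sigma<\sigma^*$, and the larger for $\sigma=\sigma^*$.
\end{itemize}
\end{thm}

For $\rho=1$ the dividing value is $\theta=(\sqrt3-1)/2$.

The origin of $\mu_c$ is, informally, the following. The population loses mass at the free boundary, so its distance $r$ from a degenerate state obeys $dr/d\tau\approx-\kappa r^2-m\tau^{-2}$ in a suitable time $\tau$, with $m$ proportional to $\mu^{-2}$. This Riccati equation has a solution tending to zero exactly when $4m\kappa\le1$, as in classical oscillation theory \cite{Hi}.

Section 2 treats stationary solutions and convergence. Section 3 proves Theorems \ref{main} and \ref{sharp}, and Section 4 proves Theorem \ref{cubic}. Section 5 gives an example in which sharpness depends on $\mu$. The letters $c,C$ denote positive constants that may change from line to line.

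\section{Some preliminary results}

\subsection{Basic facts}
By \cite[Section 2]{SL}, problem \eqref{p} has a unique global solution, with $h'>0$ and $\limsup_{t\to\infty}\|u\|_\infty\le1$, and the comparison principle holds for upper and lower solutions. The solution $(u_\sigma,h_\sigma)$ increases with $\sigma$ and is continuous in $\sigma$ on bounded time intervals. By \cite[Lemma 3.3]{SL}, $\Sigma_1=(\sigma^*,\infty)\neq\emptyset$. The free boundary condition means that, in the sense of distributions,
\begin{equation}\label{weak}
\big(u+\mu^{-1}\mathbf 1_{\{x<h(t)\}}\big)_t=u_{xx}+\ff(x,u)\quad\text{for }x>0.
\end{equation}

\subsection{Stationary solutions}
Let $w_a$ solve $w''+f(w)=0$, $w(0)=a$, $w'(0)=0$. Then $T(a)$ is the first positive point where $w_a=b(a)$. As $a\to0$, we have $w_a/a\to\cos(\sqrt{f'(0)}x)$ and $b(a)/a\to\cos(\sqrt{f'(0)}L_*)$. Hence $T\in C([0,\theta^*])\cap C^1((0,\theta^*))$. Under {\bf (S)}, the quotients $w_a/a$, $F(u)/u^2$ and $G(u)/u^2$ are smooth up to zero, so $b$ and $T$ are smooth on $[0,\theta^*)$, with $b'>0$.

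Put $T=0$ on $[\theta^*,1)$. Let $R_a$ be the point where $W_a$ first changes sign, with $R_a=\infty$ if there is none. The next lemma builds on the phase plane analysis of \cite{DPS}.

\begin{lem}\label{stat}
Let $0<a<1$. If $T(a)<L$, then $R_a<\infty$. If $T(a)=L$, then $W_a$ is a decreasing ground state. If $T(a)>L$, then $W_a$ is positive, and it is periodic and nonconstant for $x\ge L$. Moreover, for $0<a_1<a_2<1$,
\begin{equation}\label{order}
T(a_1)\le L\le T(a_2)\quad\Longrightarrow\quad W_{a_1}<W_{a_2}\ \text{ on }[0,R_{a_1}).
\end{equation}
\end{lem}

\begin{proof}
If $R_a\le L$ then $T(a)<L$. Otherwise $\frac12W_a'^2+G(W_a)$ equals, for $x\ge L$, the constant
\begin{equation}\label{ham}
H(a)=F(a)-(F-G)(w_a(L)).
\end{equation}
Since $F-G$ increases, $H(a)$ has the sign of $L-T(a)$. As $W_a'(L)<0$, the three cases follow from the phase portrait of $W''+g(W)=0$.

On $[0,L]$ we have $\frac12W_a'^2=F(a)-F(W_a)$, so $W_{a_2}'<W_{a_1}'$ wherever the two graphs meet there. A meeting would therefore give $W_{a_1}(L)\ge W_{a_2}(L)\ge b(a_2)>b(a_1)$, contrary to $T(a_1)\le L$. At a first meeting point beyond $L$ we would have $W_{a_2}'\le W_{a_1}'<0$. Since $H(a_2)\le0\le H(a_1)$, the derivatives would be equal, which contradicts uniqueness for the ODE.
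\end{proof}

\subsection{A convergence theorem}
We need a more precise form of \cite[Theorem 2.7]{SL}.

\begin{thm}\label{conv}
The limit $\ell=\ell(\sigma)=\lim_{t\to\infty}u_\sigma(t,0)$ exists. Either $\sigma\in\Sigma_0\cup\Sigma_1$, or $\ell\in\cA$ and $\sigma\in I(\ell)$. If $L\le L_*$, then $\Sigma_0$ is open and nonempty.
\end{thm}

\begin{proof}
We use the zero number method of \cite{DM}. Extend $u$ and $W_a$ evenly. For $a\in(0,1)$, the difference $u-W_a$ solves $z_t=z_{xx}+pz$ with bounded $p$ in $|x|<\min\{h(t),R_a\}$, and for large $t$ it is nonzero at the endpoints. Its number of zeros is then finite and nonincreasing, and drops at every multiple zero (\cite{An}, \cite[Lemma 2.2]{DLZ}). Hence $u(t,0)\ne a$ for large $t$. As $a$ is arbitrary, $\ell\in[0,1]$ exists. Any limit of time translates of $u$ has the same Cauchy data on $x=0$ as $W_\ell$, so it equals $W_\ell$ by unique continuation \cite{SS}. Thus $R_\ell\ge h_\infty$ and $u\to W_\ell$ locally uniformly in $[0,h_\infty)$.

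If $h_\infty<\infty$, estimates up to the free boundary give $W_\ell(h_\infty)=0$ and $h'\to-\mu W_\ell'(h_\infty)$. The last limit must be zero, so vanishing happens. Suppose that $h_\infty=\infty$ and $\ell<1$. After some time $t_1$ we have $u<1$ in the zone, so $u_t\ge u_{xx}+g(u)$ in $|x|<h(t)$. For $y>h(t_1)$ the maximum principle in $\{y<x<h(t)\}$ gives $u(t,x)\le u(t,2y-x)$, whence $u_x(t,y)\le0$. This excludes periodic tails. So $\ell\in\cA\cup\{0\}$ and the convergence is uniform.

It remains to discuss small solutions. Consider the principal eigenvalue of $-\partial_x^2-\ff_u(x,0)$ on $(0,R)$, with eigenfunction $\varphi_R>0$ satisfying $\varphi_R'(0)=\varphi_R(R)=0$. By \cite[Lemmas 3.5 and 3.6]{SL}, it is negative for large $R$ if $L>L_*$, positive for all finite $R$ if $L\le L_*$, and positive for $R=\infty$ if $L<L_*$. Also, while $u\le\theta$, \eqref{weak} gives
\begin{equation}\label{mass}
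\frac d{dt}\Big(\int_0^hu\,dx+\frac h\mu\Big)\le C\|u\|_\infty .
\end{equation}
If $L>L_*$ and $h_\infty=\infty$, the lower solution $\varepsilon\varphi_R$ shows that $\ell>0$. If $L<L_*$ and $\ell=0$, small multiples of $e^{-\varepsilon(t-t_1)}(\varphi_\infty+\varepsilon)$ are upper solutions for $t\ge t_1$. Then $u$ decays exponentially and $h_\infty<\infty$ by \eqref{mass}. Thus virtual vanishing requires $L=L_*$, that is, $0\in\cA$.

Finally let $L\le L_*$, $h(t_1)\le R$ and $\|u(t_1)\|_\infty\le\delta$, with $\delta$ small depending on $R$. As long as $h\le R+1$, we have $u\le C\delta e^{-\varepsilon(t-t_1)}\varphi_{R+2}$, and so $h\le R+C\delta$ by \eqref{mass}. Hence vanishing happens. With continuity in $\sigma$, this proves the last assertion.
\end{proof}

\subsection{Estimates far from the zone}

\begin{lem}\label{front}
Let $\ell(\sigma_2)<1$ and $0<\nu<\lambda$. There are $x_0$ and $C$ such that, for $\sigma\le\sigma_2$ and $h(t)\ge x_0+1$,
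\[
u(t,x)\le Ce^{-\nu h}(h-x)\ \text{ on }[h-1,h],\qquad h'\le Ce^{-\nu h}.
\]
In particular $h(t)=O(\ln t)$. Under {\bf (S)}, also $u\le Ce^{-\lambda x}$.
\end{lem}

\begin{proof}
Take $\delta$ with $g(v)\le-\nu^2v$ on $[0,\delta]$. By Theorem \ref{conv} there is $x_0>h_0$ with $u\le\delta$ for all $x\ge x_0$, $t\ge0$. Given $t$, put $R=h(t)$. Up to time $t$ the maximum principle yields
\[
u\le\delta\,\frac{\sinh\nu(R-x)}{\sinh\nu(R-x_0)}\quad\text{on }[x_0,R],
\]
which gives the first two bounds. For the last one, compare with the decaying solution of $V''+g(V)=0$, $V(x_0)=\delta$.
\end{proof}

\begin{lem}\label{tail}
Fix $\delta>0$ with $g'\le-\lambda^2/2$ on $[0,2\delta]$. Let $U$ be a ground state, $x_1>L$, $U(x_1)<\delta$ and $\xi>0$. If $u(t_1,\cdot)\le\delta$ on $[x_1,\infty)$ and $u(\cdot,x_1)\le U(x_1+\xi)$ on $[t_1,t_2]$, then
\[
u(t,x)\le U(x+\xi)+\delta e^{-\lambda^2(t-t_1)/2}\quad\text{for }x\ge x_1,\ t_1\le t\le t_2 .
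\]
\end{lem}

\begin{proof}
The right side is a positive upper solution of $u_t=u_{xx}+g(u)$.
\end{proof}

\section{Selection of the limit: proof of Theorems \ref{main} and \ref{sharp}}

\subsection{Comparison with stationary solutions}
This subsection uses only {\bf (H)}.

\begin{lem}\label{open}
Let $0<a<1$.
\begin{itemize}
\item[(i)] If $T(a)<L$ and $\ell(\sigma)>a$, then $\ell\ge a$ near $\sigma$.
\item[(ii)] If $T(a)\ge L$, then $\ell\le a$ for all small parameters, and also near every $\sigma$ with $\ell(\sigma)<a$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{order}, at some large time $u_\sigma>W_a$ on $[0,R_a]$. This also holds for nearby parameters, and it persists in time.

(ii) For small $\sigma$ we have $\sigma\phi<W_a$. If $\ell(\sigma)<a$, it suffices in the same way to find a time at which $u_\sigma<W_a$ on $[0,h(t)]$. When $T(a)>L$, this follows from $\inf(W_a-W_\ell)>0$. When $T(a)=L$, use Lemma \ref{tail} with $U=W_a$, large $t_1$, and $\xi$ such that $W_\ell(x_1)<W_a(x_1+\xi)$. By Lemma \ref{front},
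\[
W_a(x)-W_a(x+\xi)\ge ce^{-2\lambda x}\ge t^{-C}\quad\text{for }x_1\le x\le h(t)
\]
and large $t$. This dominates the exponential term in Lemma \ref{tail}. On $[0,x_1]$ we use $u\to W_\ell<W_a$.
\end{proof}

\begin{lem}\label{hyp}
If $0<a\in\cA$ and $T'(a)<0$, then $I(a)$ has at most one point.
\end{lem}

\begin{proof}
Let $U=W_a$ and $\psi=\partial_aW_a$. For $x\ge L$, \eqref{ham} gives
\[
U'^2(\psi/U')'=H'(a)=(f-g)(b(a))\,U'(L)\,T'(a)>0 .
\]
So $\psi$ is eventually negative, while $\psi(0)=1$. For large $R$, the operator $\partial_x^2+\ff_u(x,U)$ therefore has an eigenvalue $2\gamma>0$ with an eigenfunction $\varphi>0$ on $[0,R)$ satisfying $\varphi'(0)=\varphi(R)=0$. If $\sigma_1<\sigma_2$ belong to $I(a)$, then $z=u_{\sigma_2}-u_{\sigma_1}>0$ satisfies $z_t\ge z_{xx}+(\ff_u(x,U)-\gamma)z$ on $(0,R)$ for large $t$. Hence $z\ge ce^{\gamma t}\varphi$, which is absurd.
\end{proof}

\subsection{Solutions near a degenerate state}\label{deg}
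In Subsections \ref{deg}--\ref{uni} we assume {\bf (S)} and fix $a\in\cA$ that is \emph{degenerate}, meaning that $a=0$ or $T'(a)=0$. Write $U=W_a$. Set
\[
\Lambda(v)=v\exp\int_0^v\Big(\frac\lambda{\sqrt{-2G(y)}}-\frac1y\Big)dy,\qquad
\alpha(a')=e^{\lambda L}\Lambda(b(a')),\qquad s_0=\alpha(a).
\]
Both functions are smooth on $[0,\theta^*)$ with positive derivative. For $s=\alpha(a')\ge0$ close to $s_0$, define
\[
Z(x;s)=\begin{cases}w_{a'}(x-L+T(a')),&0\le x\le L,\\ \Lambda^{-1}(se^{-\lambda x}),&x\ge L.\end{cases}
\]
This is a $C^1$ solution of $Z_{xx}+\ff(x,Z)=0$, smooth in $s$, and $Z(\cdot;s_0)=U$. It misses the Neumann condition by
\begin{equation}\label{d}
d(s):=Z_x(0;s)=f(a')\,(L-T(a'))\,(1+O(s-s_0)).
\end{equation}
Thus $d(s_0)=d'(s_0)=0$. Put
\begin{equation}\label{psi}
\psi=Z_s(\cdot;s_0),\quad \cL=\partial_x^2+\ff_u(x,U),\quad N=\int_0^\infty\psi^2,\quad m=\frac1{2\mu^2\lambda^3N}.
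\end{equation}
Then $\cL\psi=0$, $\psi'(0)=0$ and $\psi=\partial_aW_a/\alpha'(a)$.

Moreover $\psi>0$. This is clear for $x\ge L$. On $[0,L]$, $\psi$ is a multiple of $\cos(\sqrt{f'(0)}x)$ if $a=0$. If $a>0$, then $U'^2(\psi/U')'=f(a)\psi(0)>0$ there, and $\psi/U'<0$ at $L$. Consequently $Z/s$ and $Z_s$ lie between positive multiples of $e^{-\lambda x}$, uniformly for $s$ near $s_0$. Both equal $e^{-\lambda x}(1+O(se^{-\lambda x}))$ for $x\ge L$, and $|Z_{ss}|\le Ce^{-2\lambda x}$.

Let
\[
\kappa=\lim_{s\to s_0}\frac{-\psi(0)d(s)}{Ns(s-s_0)^2}.
\]
If $a=0$ and $\pm T'(0)>0$, then $\kappa=\pm\infty$. If $T'(a)=0$, then \eqref{d} and the identity $f\alpha'/\alpha=\lambda\omega$ give $4m\kappa=\omega(a)T''(a)/(\mu^2\lambda^2\|\partial_aW_a\|_{L^2}^4)$. In all cases
\begin{equation}\label{hardy}
\mu<\mu_c(a)\iff4m\kappa>1 .
\end{equation}

With the Neumann condition, $\cL$ is self-adjoint with essential spectrum $(-\infty,-\lambda^2]$, and its top eigenvalue is $0$. Let $Q$ be the orthogonal projection onto $\psi^\perp$, and let $K(t,x,y)$ be the kernel of $e^{t\cL}Q$. The spectral gap and smoothing give $|K|\le Ct^{-1/2}e^{-ct}$. The Gaussian bound for $e^{t\cL}$ and the decay of $\psi$ give $|K|\le Ct^{-1/2}e^{Ct-\lambda|x-y|}$. Taking a weighted geometric mean, we find $\gamma>0$ and $0<\beta\le\lambda/4$ with
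\begin{equation}\label{ker}
|K(t,x,y)|\le CE(t)e^{-2\beta|x-y|},\qquad E(t)=t^{-1/2}e^{-2\gamma t}.
\end{equation}
We use the norm $\|v\|=\sup_{x\ge0}e^{-\beta x}|v(x)|$.

Let $\sigma\in I(a)$. For $t\ge t_0$, with $t_0$ large, define $r(t)$, $s(t)$ and $v$ by
\[
Nr=\int_0^\infty(u-U)\psi=\int_0^\infty(Z(\cdot;s)-U)\psi,\qquad v=u-Z(\cdot;s).
\]
Then $s>0$, $s-s_0=r+O(r^2)$ and $Qv=v$. We also put $Y=e^{\lambda h}$ and $\tau=\int_{t_0}^ts\,dt'$. Dots denote time derivatives. By \eqref{weak}, in the weak Neumann sense,
\begin{align}
v_t&=\cL v+d(s)\delta_0-\mu^{-1}h'\delta_h-\dot sZ_s+\cR,\label{veq}\\
N\dot r&=\psi(0)d(s)-\mu^{-1}h'\psi(h)+\int_0^\infty\cR\psi,\label{req}
\end{align}
where $\cR=\ff(x,Z+v)-\ff(x,Z)-\ff_u(x,U)v$. Since $2\beta<\lambda$,
\begin{equation}\label{rem}
|\cR|\le C(|r|+|v|)|v|,\qquad\int_0^\infty|\cR|\psi\le C(|r|+\|v\|)\|v\| .
\end{equation}

\begin{lem}\label{red}
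For large $t_0$ the following hold.
\begin{itemize}
\item[(i)] $\int_{t_0}^\infty(|d(s)|+\|v\|+|\dot s|)\,dt\le C$, uniformly for $\sigma$ in compact subsets of $I(a)$.
\item[(ii)] If $d(s)=O(|s-s_0|^k)$ with $k\ge2$, then $\|v\|\le C(|r|^k+Y^{-1})$. In particular $|\dot r|\le C(r^2+Y^{-1})$.
\item[(iii)] $Y/\tau\to2\lambda^2\mu$ as $t\to\infty$.
\end{itemize}
\end{lem}

For $a>0$, part (iii) is the analogue of the logarithmic law of Du, Lou and Zhou \cite{DLZ} for the problem without a zone.

\begin{proof}
(i) Let $\varepsilon=\sup_{t\ge t_0}\|u-U\|_\infty$. By monotonicity in $\sigma$, it tends to zero as $t_0\to\infty$, uniformly on compact subsets of $I(a)$. From \eqref{req},
\begin{equation}\label{sdot}
|\dot s|+|\dot r|\le C\big(|d(s)|+h'e^{-\lambda h}+\varepsilon\|v\|\big).
\end{equation}
Apply $Q$ to \eqref{veq}, and note that $QZ_s=Q(Z_s-\psi)=O(\varepsilon)$. Duhamel's formula with \eqref{ker} and \eqref{sdot} gives
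\begin{equation}\label{duh}
\|v(t)\|\le Ce^{-2\gamma(t-t_0)}+C\int_{t_0}^tE(t-t')\big(|d(s)|+h'e^{-\beta h}+\varepsilon\|v\|\big)dt',
\end{equation}
with $C$ independent of $t_0$. Since $\int h'e^{-\beta h}dt\le1/\beta$, for small $\varepsilon$ we obtain $\int_{t_0}^t\|v\|\le C+C\int_{t_0}^t|d(s)|$.

Next multiply \eqref{req} by $\operatorname{sgn}d(s)$, which is a bounded function of $r$. The left side becomes the time derivative of a Lipschitz function of $r$. Hence $\int_{t_0}^t|d(s)|\le C+C\varepsilon\int_{t_0}^t\|v\|$. The two inequalities and \eqref{sdot} prove (i).

(ii) For $q\ge0$ write $q^*(t)=\sup_{t_0\le t'\le t}e^{-\gamma(t-t')}q(t')$. By Lemma \ref{front} with $\nu=\lambda-\beta$, we have $h'e^{-\beta h}\le CY^{-1}$ and $\lambda h'\le\gamma$. So $(Y^{-1})^*=Y^{-1}$ and $e^{-\gamma(t-t_0)}\le Y(t_0)/Y$. Take $q=|r|^k$. From \eqref{duh} and \eqref{sdot},
\[
\|v\|^*\le Cq^*+C'Y^{-1},\qquad|\dot q|^*\le C\varepsilon q^*+C'Y^{-1},
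\]
where only $C'$ depends on $t_0$. Also $q^*\le q+|\dot q|^*/\gamma$. Thus $q^*\le2q+C'Y^{-1}$, and (ii) follows.

(iii) Testing \eqref{weak} with $\cosh\lambda x$ gives
\[
\frac d{dt}\Big(\int_0^hu\cosh\lambda x\,dx+\frac{\sinh\lambda h}{\lambda\mu}\Big)=\int_0^h\big(\ff(x,u)+\lambda^2u\big)\cosh\lambda x\,dx .
\]
As $u,Z\le Ce^{-\lambda x}$, replacing $u$ by $Z$ on the right costs $O(e^{\beta h}\|v\|)$. Extending the integral to infinity then costs $O(s/Y)$, and
\[
\int_0^\infty(\lambda^2Z-Z_{xx})\cosh\lambda x\,dx=\lambda s+d(s)=(\lambda+o(1))s .
\]
The integral on the left is $O(h)$. Integrating in time and using (i), we get $\tau\to\infty$ and $Y/(2\lambda\mu)=(\lambda+o(1))\tau+O(e^{\beta h})$.
\end{proof}

\subsection{States that are not reached}

\begin{lem}\label{empty}
If $\mu<\mu_c(a)$, then $I(a)=\emptyset$.
\end{lem}

\begin{proof}
Suppose $\sigma\in I(a)$. By \eqref{hardy} there is a finite $\kappa_1$ with $4m\kappa_1>1$ and $-\psi(0)d(s)\ge N\kappa_1sr^2$ for large $t$. The function
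\[
J(t)=-\frac{\psi(0)}N\int_t^\infty d(s)\,dt'+\frac1{\mu N}\int_{h(t)}^\infty\psi\,dx
\]
then decreases, and $J\ge cY^{-1}$. Integrate \eqref{req} over $(t,\infty)$. By \eqref{rem} and Lemma \ref{red}(i),(ii),
\[
|r(t)-J(t)|\le o(1)\Big(\sup_{t'\ge t}|r(t')|+J(t)\Big).
\]
It follows that $\sup_{t'\ge t}|r|\le2J(t)$ for large $t$, and then that $r/J\to1$. By Lemma \ref{red}(iii), the second term of $J$ is $(m+o(1))/\tau$.

Choose $\vartheta<1$ with $4\vartheta^2m\kappa_1>1$, and use $\tau$ as the variable. For large $\tau$,
\[
r(\tau)\ge y(\tau):=\vartheta\Big(\frac m\tau+\kappa_1\int_\tau^\infty r^2d\tau'\Big)>0 .
\]
We conclude by Hille's argument \cite{Hi}. The positive function $q=\tau y$ satisfies
\[
\tau q_\tau\le q-\vartheta m-\vartheta\kappa_1q^2\le\frac1{4\vartheta\kappa_1}-\vartheta m<0,
\]
which is impossible on a half-line.
\end{proof}

\subsection{A lower solution}
Fix $C_0,\delta_0>0$. We call a number $\bar s\ge s_0$ close to $s_0$ \emph{admissible} if
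\begin{equation}\label{adm}
-\frac{\psi(0)d(s)}{Ns}\le\frac{(s-\bar s)^2}{4m}+C_0(s-\bar s)^3\quad\text{for }0<s-\bar s\le\delta_0 .
\end{equation}
Here and in the next proof, $U=Z(\cdot;\bar s)$ and the quantities \eqref{psi} are evaluated at $\bar s$ in place of $s_0$. With suitable $C_0,\delta_0$ we have two facts.
\begin{itemize}
\item[(A1)] If $\mu\ge\mu_c(a)$, then $s_0$ is admissible.
\item[(A2)] If $a$ is not stable from above and $d$ is flat at $s_0$ (all derivatives vanish), then there are admissible $\bar s_j>s_0$ with $\bar s_j\to s_0$.
\end{itemize}
The first follows from \eqref{d} and \eqref{hardy}. For the second, take $s'>s_0$ arbitrarily close to $s_0$ with $d(s')\ge0$, and a maximum point $\bar s>s_0$ of $d$ on $[s_0,s']$. Then $d(\bar s),d'(\bar s)\ge0$, so $-d(s)\le\frac12(s-\bar s)^2\max_{[s_0,s]}|d''|$ for $s>\bar s$. By flatness this maximum is $o(s)$ as $s\to s_0$.

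\begin{lem}\label{sub}
There are $C_1,\eta_0>0$, independent of the admissible number $\bar s$, with the following property. If $0<\eta\le\eta_0$ and at some time
\[
u\ge Z(x;\bar s)+\eta e^{-\lambda x}\quad\text{whenever }e^{\lambda x}\le C_1/\eta,
\]
then $h_\infty=\infty$ and $\ell\ge Z(0;\bar s)$.
\end{lem}

\begin{proof}
In this proof $s$ and $\tau$ are prescribed by
\[
s=\bar s+2m\tau^{-1}+\tau^{-3/2},\qquad d\tau/dt=s,
\]
with $\tau$ large, so that $\tau\to\infty$ as $t\to\infty$. All estimates are uniform in $\bar s$. With a constant $D$ to be chosen, put $j=m\tau^{-2}+\frac54\tau^{-5/2}$ and
\begin{gather*}
B(\tau,y)=-Nj-\int_0^y\big(s_\tau\psi(x)+D\tau^{-3}e^{\lambda x}\big)\psi(x)\,dx,\\
\Xi=\psi(x)\int_0^x\frac{B(\tau,y)}{\psi(y)^2}dy,\qquad\underline u=Z(x;s)-s\,\Xi .
\end{gather*}
Then $\cL\Xi=-s_\tau\psi-D\tau^{-3}e^{\lambda x}$. The right side of \eqref{adm} is $m\tau^{-2}+\tau^{-5/2}+O(\tau^{-3})\le j$. Hence $\underline u_x(t,0)=d(s)+sNj/\psi(0)\ge0$.

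\smallskip
{\bf Step 1.} Expansions. We work in the range $e^{\lambda x}\le4\lambda^2\mu\tau$. Let
\[
A(\tau)=\frac{N(-s_\tau-j)}{2\lambda}=\frac1{(2\lambda^2\mu\tau)^2}\Big(1+\frac{\tau^{-1/2}}{4m}\Big).
\]
Then $B=2\lambda A+O(\tau^{-2}e^{-2\lambda y}+D\tau^{-3}y)$. Likewise $B_\tau=2\lambda A'$ up to $\tau^{-1}$ times this error. So for $\tau\ge\tau_0(D)$, with $C$ independent of $D$,
\begin{equation}\label{xi}
|\Xi|+\tau|\Xi_\tau|\le C\tau^{-2}e^{\lambda x},\qquad\Xi\ge-C\tau^{-2}e^{-\lambda x}.
\end{equation}
The second bound holds because $B>0$ for $y$ beyond a fixed constant.

By \eqref{xi}, $\underline u>0$ for $e^{\lambda x}\le c\tau$. Write $\simeq$ for equality up to a factor $1+O(\tau^{-1}\ln\tau)$. In the rest of the range,
\[
\Xi\simeq Ae^{\lambda x},\quad\Xi_x\simeq\lambda Ae^{\lambda x},\quad\Xi_\tau\simeq A'e^{\lambda x},\quad Z\simeq se^{-\lambda x},\quad Z_x\simeq-\lambda se^{-\lambda x}.
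\]
Thus $\underline u$ has a unique zero $\underline h$. It is simple, and $e^{\lambda\underline h}\simeq A^{-1/2}$.

\smallskip
{\bf Step 2.} The differential inequality. For $0<x<\underline h$,
\begin{align*}
\underline u_t-\underline u_{xx}-\ff(x,\underline u)
={}&s\big[s_\tau(Z_s-\psi)-(s\Xi)_\tau-D\tau^{-3}e^{\lambda x}\big]\\
&+\ff(x,Z)-\ff(x,Z-s\Xi)-\ff_u(x,U)s\Xi .
\end{align*}
By \eqref{xi} and $|Z-U|+|Z_s-\psi|\le C/\tau$, this is at most $(C-D)s\tau^{-3}e^{\lambda x}$. We fix $D=C$.

\smallskip
{\bf Step 3.} The free boundary. At $x=\underline h$ we have $\Xi=Z/s$, so $Z_s-\Xi=O(s\tau^{-2})$. Hence there
\[
\underline u_t=s\big[s_\tau(Z_s-\Xi)-s\Xi_\tau\big]\simeq-s^2A'A^{-1/2},\qquad\underline u_x^2\simeq4\lambda^2s^2A .
\]
Therefore
\[
\frac{\underline h'}{-\mu\underline u_x}=\frac{\underline u_t}{\mu\underline u_x^2}\simeq\frac{(A^{-1/2})'}{2\lambda^2\mu}=1-\frac{\tau^{-1/2}}{16m}+O(\tau^{-1}).
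\]
The left side is thus less than $1$ for large $\tau$, and $(\underline u,\underline h)$ is a lower solution.

By \eqref{xi}, $\underline u\le Z(x;\bar s)+C_2\tau^{-1}e^{-\lambda x}$. Start at $\tau=C_2/\eta$ and take $C_1=4\lambda^2\mu C_2$. The conclusion follows by comparison, since $\underline h\to\infty$ and $\underline u(t,0)\to Z(0;\bar s)$.
\end{proof}

\subsection{Uniqueness at a degenerate state}\label{uni}
We return to the notation of Subsection \ref{deg}, and assume that $a$ is stable from neither side.

\begin{lem}\label{neg}
Let $n(t)=\max\{-d'(s(t)),0\}$. Then $\int_{t_0}^\infty n\,dt\le C$, uniformly for $\sigma\in[\sigma_1,\sigma_2]\subset I(a)$.
\end{lem}

\begin{proof}
If $d$ vanishes to finite order at $s_0$, then by \eqref{d} it has the sign of $s-s_0$ nearby. So $d'\ge0$ there and $n=0$. Let $d$ be flat. We claim that $|r|\le Y^{-1/3}$ for large $t$.

Suppose $r\ge Y^{-1/3}$ at a large time. Then $\|v\|\le Cr^3$ by Lemma \ref{red}(ii). With $\eta=cr$, we have $Z(x;s)\ge U+3\eta e^{-\lambda x}$, and $|v|\le\eta e^{-\lambda x}$ for $e^{\lambda x}\le C_1/\eta$. By (A2), Lemma \ref{sub} applies with some $\bar s_j$. It gives $\ell\ge Z(0;\bar s_j)>a$, a contradiction.

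Suppose $r(t_1)\le-\eta:=-Y(t_1)^{-1/3}$ at a large time $t_1$. Then $a>0$. By Lemma \ref{red}(ii), $r\le-\eta/2$ up to $t_2=t_1+c/\eta$. During this time $u\le U-c\eta$ on $[0,x_1]$, with $x_1$ as in Lemma \ref{tail}. That lemma gives
\[
u(t_2,x)\le U(x+c\eta)+\delta e^{-c/\eta}\quad\text{for }x\ge x_1 .
\]
By Lemma \ref{red}(iii), $Y(t_2)\le2Y(t_1)$, so $U(x)-U(x+c\eta)\ge c\eta^4$ on $[x_1,h(t_2)]$. Hence $u(t_2,\cdot)<U$ on $[0,h(t_2)]$. As $a$ is not stable from below, there is $a'<a$ with $T(a')\ge L$ and $u(t_2,\cdot)<W_{a'}$. Then $\ell\le a'$, again a contradiction.

By the claim and Lemma \ref{red}(iii), $\int^\infty sr^6dt\le C\int^\infty\tau^{-2}d\tau<\infty$. Flatness gives $n\le Csr^6$. Since $r$ increases with $\sigma$, the quantity $sr^6$ is at most a constant times the sum of its values for $\sigma_1$ and $\sigma_2$. This gives the uniformity.
\end{proof}

\begin{lem}\label{one}
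The set $I(a)$ has at most one point.
\end{lem}

\begin{proof}
Suppose $[\sigma_1,\sigma_2]\subset I(a)$ with $\sigma_1<\sigma_2$. Take two parameters $\sigma<\tilde\sigma$ in this interval, with solutions $(u,h)$ and $(\tilde u,\tilde h)$. Let $s,v,n$ refer to $u$. Put $z=\tilde u-u\ge0$ and
\[
\zeta=Z_s(x;s(t))+n(t)xe^{-2\lambda x},\qquad M(t)=\int_0^\infty z\zeta\,dx+\frac1\mu\int_h^{\tilde h}\zeta\,dx .
\]
All constants below are independent of $\sigma$ and $\tilde\sigma$.

\smallskip
{\bf Step 1.} A differential inequality. The function $\zeta$ is comparable to $e^{-\lambda x}$, and
\[
\zeta_x(t,0)=d'(s)+n\ge0,\qquad|\zeta_t|\le C|\dot s|\zeta,\qquad|\zeta_{xx}+\ff_u(x,Z)\zeta|\le Cn\zeta .
\]
Test the difference of the two equations \eqref{weak} with $\zeta$. The boundary term $z(t,0)\zeta_x(t,0)$ is nonnegative, so
\begin{equation}\label{M}
\dot M\ge-C\big(|\dot s|+n+\|z\|_\infty\big)M-C\int_0^\infty|v|z\zeta\,dx .
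\end{equation}
The quantities $|\dot s|$, $n$, $\|z\|_\infty$ and $\|v\|_\infty$ tend to zero uniformly. We can therefore fix $t_0$ so large that
\begin{equation}\label{slow}
M(t')\le e^{\lambda^2(t-t')/4}M(t)\quad\text{for }t_0\le t'\le t .
\end{equation}

{\bf Step 2.} We show that if $\tilde h-h\le1$ on $[t_0,t_1]$, then
\begin{equation}\label{z}
z(t,x)\le CM(t)e^{\beta x}\quad\text{for }t_0+1\le t\le t_1,
\end{equation}
with $C$ independent of $t_1$. For $h\le x\le\tilde h$ and $t_0\le t\le t_1$, Lemma \ref{front} gives
\[
z=\tilde u\le Ce^{-(\lambda-\beta)\tilde h}(\tilde h-h)\le Ce^{\beta h}M .
\]
For $x<h$ we have $z_t\le z_{xx}-\frac{\lambda^2}2z+Cz\zeta$. Let $z_1$ solve the corresponding equation on the half-line, with the given source $Cz\zeta$, the Neumann condition, and $z_1(t_0)=z(t_0)$. The source has $L^1$ norm at most $CM$, and the initial value has $L^1$ norm at most $CM(t_0)$. The heat kernel bound and \eqref{slow} give $0\le z_1\le CM(t)$ for $t\ge t_0+1$. By \eqref{slow} and the maximum principle in $\{x<h(t')\}$,
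\[
(z-z_1)(t',x)\le CM(t)e^{\lambda^2(t-t')/4}\cosh\beta x\quad\text{for }t_0\le t'\le t,
\]
because $\lambda^2/4+\beta^2\le\lambda^2/2$. Taking $t'=t$ proves \eqref{z}.

\smallskip
{\bf Step 3.} Conclusion. By \eqref{z}, the last integral in \eqref{M} is at most $C\|v\|M$ for $t\ge t_0+1$. Given $t_1$, divide $[\sigma_1,\sigma_2]$ so finely that consecutive parameters satisfy $\tilde h-h\le1$ and $\|z\|_\infty\le1/t_1$ on $[t_0,t_1]$. For each such pair, \eqref{M}, \eqref{slow} and Lemmas \ref{red}(i) and \ref{neg} yield $M(t_1)\ge cM(t_0)$, with $c$ independent of $t_1$ and of the partition. Summing over the pairs gives $\mathcal M(t_1)\ge c\mathcal M(t_0)$, where
\[
\mathcal M=\int_0^\infty(u_{\sigma_2}-u_{\sigma_1})e^{-\lambda x}dx+\frac1\mu\int_{h_{\sigma_1}}^{h_{\sigma_2}}e^{-\lambda x}dx .
\]
But $\mathcal M(t_0)>0$ by the strong maximum principle, while $\mathcal M(t_1)\to0$ as $t_1\to\infty$.
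\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main}]
The decomposition of $(0,\infty)$ follows from Theorem \ref{conv} and monotonicity in $\sigma$. Part (I) is Lemma \ref{empty}, since $\mu_c(a)>0$ only for degenerate $a$.

Let $\mu\ge\mu_c(a)$. Put $P^+=\{\ell>a\}$. Put $P^-=\{\ell<a\}$ if $a>0$, and $P^-=\Sigma_0$ if $a=0$. Then $P^-$, $I(a)$ and $P^+$ are consecutive intervals covering $(0,\infty)$, and $P^+\ne\emptyset$. For degenerate $a$ and $\sigma\in P^+$, \eqref{order} and the strict monotonicity of $\alpha$ give
\begin{equation}\label{gap}
W_{\ell(\sigma)}\ge W_a+3\eta e^{-\lambda x}\quad\text{for small }\eta>0 .
\end{equation}

{\bf Step 1.} $I(a)\ne\emptyset$. By Lemma \ref{open}(ii), or by Theorem \ref{conv} if $a=0$, the set $P^+$ avoids all small $\sigma$ and a neighborhood of each point of $P^-$. Also $P^-$ avoids a neighborhood of each point of $P^+$. For degenerate $a$ this follows from (A1), \eqref{gap}, Lemma \ref{sub} and continuity in $\sigma$. Otherwise $a$ is isolated in $\cA$, and we apply Lemma \ref{open}(i) at a nearby point where $T<L$. If $I(a)$ were empty, $P^-$ and $P^+$ would disconnect $(0,\infty)$.

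\smallskip
{\bf Step 2.} The left endpoint. Let $a$ be stable from below. Apply Lemma \ref{open}(i) at a point slightly below $a$. Since $\ell$ takes no values in $(a-\varepsilon,a)$, we see that $I(a)$ has no least element. If $a$ is not stable from below, then $P^-$ is open and nonempty, by Lemma \ref{open}(ii) at points $a'\uparrow a$ with $T(a')\ge L$, or by Theorem \ref{conv} if $a=0$. So $I(a)$ has a least element.

\smallskip
{\bf Step 3.} The right endpoint. If $a$ is stable from above, Lemma \ref{open}(ii) shows in the same way that $I(a)$ has no greatest element. Otherwise $P^+$ is open, so that $I(a)$ has one. Indeed, if $T<L$ on some $(a,a+\varepsilon)$, openness follows from Lemma \ref{open}(i). If not, then $\cA$ accumulates at $a$, so $a$ is degenerate and $d$ is flat. In that case we use (A2), \eqref{gap} and Lemma \ref{sub}.

\smallskip
These steps prove (ii)--(iv), and (i) follows from Step 1 and Lemmas \ref{hyp} and \ref{one}. Hypothesis {\bf (S)} was used only at degenerate points, and there are none if $L\ne L_*$ is a regular value.
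\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have $\sigma_*=\sigma^*$ exactly when $\bigcup_aI(a)$ has at most one point. Let $\cA\neq\emptyset$. Since $T<L$ on $(\bar a,\theta^*]$, the point $\bar a$ is not stable from above, $\mu_c(\bar a)=0$, and $I(\bar a)\ne\emptyset$. Under \eqref{crit}, $I(\bar a)$ is a point and all other $I(a)$ are empty. If $T(a_1)<L$ for some $a_1<\bar a$, then the first point of $\cA$ beyond $a_1$ is stable from below and has $\mu_c=0$, so it contributes an interval. If $\mu\ge\mu_c(a)$ for some $a\ne\bar a$, the union has at least two points. This proves the criterion.

If $T$ is strictly decreasing, the criterion holds for every $L$. Conversely, suppose it always holds. Taking $L=T(a)$ shows that $T$ is nonincreasing. Then $\mu_c$ is always zero, so each level set of $T$ has at most one point.
\end{proof}

\section{The logistic--cubic model: proof of Theorem \ref{cubic}}

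\begin{lem}\label{max}
In the setting of Theorem \ref{cubic}, $T'(0)$ has the sign of $2\theta^2-\rho(1-2\theta)$, and $T''(a)<0$ at every critical point $a\in(0,\theta^*)$.
\end{lem}

\begin{proof}
Let $a$ be zero or a critical point, and take $L=T(a)$. Differentiate $Z_{xx}+\ff(x,Z)=0$ twice in $s$ and test with $\psi$. This gives
\[
\psi(0)d''(s_0)=\Gamma:=\int_0^\infty\ff_{uu}(x,U)\psi^3dx .
\]
By \eqref{d}, $\Gamma$ has the sign of $-T'(0)$ if $a=0$, and of $-T''(a)$ if $a>0$. To find this sign we may multiply $\psi$ by a positive constant.

For $a=0$, take $\psi(L)=1$. Since $\tan(\sqrt\rho L)=\sqrt{\theta/\rho}$,
\[
\Gamma=-2\sqrt\theta\Big(1+\frac{2\theta}{3\rho}\Big)+\frac{2(1+\theta)}{3\sqrt\theta}=\frac2{3\sqrt\theta}\Big(1-2\theta-\frac{2\theta^2}\rho\Big).
\]

For $a>0$, write $b=b(a)$ and $p=\sqrt{-2G(b)}$. Take $\psi=-U'$ for $x\ge L$, so that $\psi(L)=p$. Then
\[
\int_L^\infty g''(U)\psi^3dx=-2\int_0^bg''G\,dv=g'(b)p^2+g(b)^2 .
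\]
In the zone, $(\psi'U-\psi U')'=\rho U^2\psi>0$. Hence $\psi/U$ increases there and is at most $p/b$. Also $\rho\int_0^LU^2\psi=bg(b)+p^2$. Since $f''=-2\rho$, we obtain
\[
\Gamma\ge g'(b)p^2+g(b)^2-\frac{2p^2}{b^2}\big(bg(b)+p^2\big).
\]
Substitute $p^2=\theta b^2-\frac23(1+\theta)b^3+\frac12b^4$ and $bg(b)+p^2=\frac13(1+\theta)b^3-\frac12b^4$. All powers of $b$ but the fourth cancel, and
\[
\Gamma\ge\frac{(2-\theta)(1-2\theta)}{18}\,b^4>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
By Lemma \ref{max}, $T$ has no interior local minimum. If $\rho(1-2\theta)>2\theta^2$, then $T'(0)<0$, so $T$ is strictly decreasing. In the case of equality, $T$ is nonincreasing by continuity in $\rho$. It then has no strict interior maximum, hence no interior critical point, and is again strictly decreasing. Part (I) now follows from Theorems \ref{main} and \ref{sharp}.

In part (II), $T'(0)>0$. So $T$ increases to a single maximum $L^*>L_*$ and then decreases. For $L<L_*$, $\cA$ is one point and \eqref{crit} holds. For $L=L_*$, $\cA=\{0,\bar a\}$ and $\mu_c(0)=\infty$, so \eqref{crit} holds again. For $L_*<L<L^*$, $\cA$ has two points, the smaller stable from both sides and the larger from neither. For $L=L^*$, its only point is stable from below. For $L>L^*$ it is empty. Theorems \ref{main} and \ref{sharp} give the conclusions.
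\end{proof}

\section{Discussion}

\subsection{The effect of the protection zone}
Without a zone, transition happens for a single value of $\sigma$ \cite{DuLou}. Theorem \ref{cubic} shows that a zone can make it a robust outcome, even for the standard reactions. If the Allee threshold is high and $L_*<L\le L^*$, a whole interval of initial sizes leads to a population that persists around the zone without invading its surroundings.

\subsection{The effect of the free boundary}
The ground states do not depend on $\mu$, but sharpness can. Start from the cubic $g$, for which $P(b)=-2G(b)/b^2$ strictly decreases on $[0,\theta^*]$. Modify $P$ smoothly inside $(\varepsilon,2\varepsilon)$, keeping $P'$ bounded independently of $\varepsilon$, so that it acquires exactly one local minimum and one local maximum, both nondegenerate. For small $\varepsilon$, the new reaction $g=-bP-\frac12b^2P'$ is still bistable. Choose a smooth $f$ satisfying {\bf (H)} with $f(u)=u$ on $[0,\theta^*]$. Then
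\[
T(a)=\arctan\sqrt{P(b(a))}.
\]
Let $a_1$ be the interior local minimum point of $T$ and take $L=T(a_1)$. Then $0<\mu_c(a_1)<\infty$. For $\mu<\mu_c(a_1)$ the threshold is sharp, and no solution of \eqref{p} converges to $W_{a_1}$. For $\mu\ge\mu_c(a_1)$ this ground state attracts an interval of values of $\sigma$, whatever the profile $\phi$.

Our proofs rely on the ordering \eqref{order}, which we have established only for the connected zone. The separated zone of \cite[Theorem 1.3]{SL} is not covered.

\begin{thebibliography}{99}
\bibitem{An} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.
\bibitem{DPS} K. Du, R. Peng and N. Sun, The role of protection zone on species spreading governed by a reaction-diffusion model with strong Allee effect, J. Differential Equations 266 (2019), 7327--7356; arXiv:1811.12574.
\bibitem{DuLin} Y. Du and Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, SIAM J. Math. Anal. 42 (2010), 377--405.
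\bibitem{DuLou} Y. Du and B. Lou, Spreading and vanishing in nonlinear diffusion problems with free boundaries, J. Eur. Math. Soc. 17 (2015), 2673--2724.
\bibitem{DLZ} Y. Du, B. Lou and M. Zhou, Nonlinear diffusion problems with free boundaries: convergence, transition speed and zero number arguments, SIAM J. Math. Anal. 47 (2015), 3555--3584.
\bibitem{DM} Y. Du and H. Matano, Convergence and sharp thresholds for propagation in nonlinear diffusion problems, J. Eur. Math. Soc. 12 (2010), 279--312.
\bibitem{GLZ} H. Gu, B. Lou and M. Zhou, Long time behavior of solutions of Fisher-KPP equation with advection and free boundaries, J. Funct. Anal. 269 (2015), 1714--1768.
\bibitem{Hi} E. Hille, Non-oscillation theorems, Trans. Amer. Math. Soc. 64 (1948), 234--252.
\bibitem{LL} P. Lai and J. Lu, The effect of an unfavorable region on the invasion process of a species, arXiv:2301.11493.
\bibitem{SS} J.-C. Saut and B. Scheurer, Unique continuation for some evolution equations, J. Differential Equations 66 (1987), 118--139.
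\bibitem{Sun} N. Sun, Effect of the location of a protection zone in a reaction--diffusion model, Proc. Roy. Soc. Edinburgh Sect. A, published online 2023.
\bibitem{SL} N. Sun and C. Lei, Long-time behavior of a reaction-diffusion model with strong Allee effect and free boundary: effect of a protection zone, arXiv preprint, first posted 2019. All references are to the arXiv text.
\bibitem{Zla} A. Zlato\v s, Sharp transition between extinction and propagation of reaction, J. Amer. Math. Soc. 19 (2006), 251--263.
\end{thebibliography}
\end{document}
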